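\documentclass[11pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\scl}{\operatorname{scl}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title{The spectrum of stable commutator length in free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula for the stable commutator length of an element of a free product, valid whenever this length is small and the element is not conjugate into a factor. As applications, we show that the finite values taken by elements not conjugate into a factor are exactly the numbers $\frac14-\frac1{2m}$ with $m\geq2$ an integer and the real numbers at least $\frac14$; we find the sharp second gap above the bound of Chen and Ivanov--Klyachko; and we show that the modular group has no value strictly between $\frac1{12}$ and $\frac16$. The first of these results answers the question of whether free products have a secondary gap above $\frac1{12}$.
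\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \textbf{commutator length} $\cl(g)$ of an element $g\in[G,G]$ is the least number of commutators whose product is $g$, and its \textbf{stable commutator length} is $\scl(g)=\lim_{n\to\infty}\cl(g^n)/n$. If $g^k\in[G,G]$ for some $k\geq1$ one sets $\scl(g)=\scl(g^k)/k$, and if there is no such $k$ then $\scl(g)=\infty$. An element of a free product $G=\ast_\lambda G_\lambda$ is \textbf{hyperbolic} if it is not conjugate into a factor. Such an element is conjugate to a cyclically reduced word $w_1\dotsm w_L$ with $L\geq2$, meaning that each $w_i$ is a nontrivial element of a factor and cyclically consecutive terms lie in different factors. This word is unique up to cyclic permutation, and we call its terms the \textbf{letters} of the element.

The values of $\scl$ on hyperbolic elements are known to have a gap at zero. Duncan and Howie \cite{DH91} showed that $\scl(g)\geq\frac12$ when the factors are locally indicable. Chen \cite{Che18} and Ivanov and Klyachko \cite{IK18} extended this to arbitrary factors, obtaining $\scl(g)\geq\frac12-\frac1N$ when there is no nontrivial element of order less than $N$. This says nothing in the presence of involutions, where the correct constant is $\frac1{12}$. It was found by Clay, Forester and Louwsma \cite{CFL16} for well-aligned elements of groups acting on trees; see also \cite[Corollary 3.4]{CH26}. Recently Strietelmeier \cite{Str26} showed that a hyperbolic element which is not conjugate to its inverse satisfies $\scl(g)\geq\frac1{12}$, with equality exactly when it is the product of an element of order $2$ and an element of order $3$. The introduction of \cite{Str26} asks whether there is a secondary gap above $\frac1{12}$.

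In this manuscript we answer that question by finding all of the values.

\begin{theorem}\label{T:spectrum}
As $G$ ranges over all free products and $g$ over the hyperbolic elements of $G$, the set of finite values of $\scl(g)$ is exactly
\[
\Big\{\frac14-\frac1{2m}\;\Big|\; m=2,3,4,\dotsc\Big\}\cup\Big[\frac14,\infty\Big).
\]
In particular no value lies in $(\frac1{12},\frac18)$, and both endpoints occur.
\end{theorem}

Thus the spectrum begins $0,\frac1{12},\frac18,\frac3{20},\frac16,\frac5{28},\dotsc$, it has infinitely many gaps, and its first accumulation point is $\frac14$. No assumption is made on the factors. If they are finite or abelian then every non-hyperbolic element has $\scl$ equal to $0$ or $\infty$, so the gaps are gaps for the whole group.

Theorem \ref{T:spectrum} comes from a description of the elements of small stable commutator length. A \textbf{short factorization} of a hyperbolic element $g$ is an equation
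\[
g^n=x_0x_1\dotsm x_n,\qquad n\geq1,
\]
in which each $x_i$ is conjugate to a letter of $g$ and has finite order $q_i$. Its \textbf{value} is the number $\frac12-\frac1{2n}\sum_{i=0}^n\frac1{q_i}$.

\begin{theorem}\label{T:structure}
Let $N\geq2$ be an integer, and let $g$ be a hyperbolic element of a free product whose letters all have order at least $N$ (possibly infinite). If $\scl(g)<\frac12-\frac1{2N}$, then $g$ has a short factorization, and $\scl(g)$ is the minimum of the values of its short factorizations.
\end{theorem}

The hypothesis on the letters always holds with $N=2$. The threshold cannot be raised for any $N$; see Remark \ref{R:threshold}.

Our proof encodes a surface bounding a power of $g$ by a labelled ribbon graph, a method which goes back to Culler \cite{Cul81}. It uses a counting inequality, Lemma \ref{L:count}, which is a form of the estimate behind the theorems of \cite{Che18} and \cite{IK18}. The additional step is to break certain vertices of the graph into leaves. This preserves the degree and does not increase the complexity, and below the threshold it forces a component of the graph to be a tree. The short factorization is read off from that tree.

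We give two further applications. First, Theorem \ref{T:structure} determines the case of equality in the bound $\frac12-\frac1N$ and the gap which follows it, for every $N$.

\begin{theorem}\label{T:secondgap}
Let $N\geq2$ be an integer, and let $g$ be a hyperbolic element of a free product whose letters all have order at least $N$. Then either $g$ is a product of two elements of order $N$ and $\scl(g)=\frac12-\frac1N$, or
\[
\scl(g)\geq\frac12-\frac1{2N}-\frac1{2(N+1)}.
\]
This inequality is sharp for every $N$.
\end{theorem}

Second, in a particular group some of the values in Theorem \ref{T:spectrum} may be excluded, giving a wider gap.

\begin{theorem}\label{T:modular}
The two smallest positive values of $\scl$ on $\mathrm{PSL}(2,\Z)$ are $\frac1{12}$ and $\frac16$.
\end{theorem}

Our method gives no information about values above $\frac12$ when the factors are torsion-free. It also leaves the following questions.

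\begin{question}
For $N\geq3$, which of the values below $\frac12-\frac1{2N}$ permitted by Theorem \ref{T:structure} actually occur?
\end{question}

\begin{question}
Does $\scl$ take infinitely many values below $\frac14$ on $\mathrm{PSL}(2,\Z)$?
\end{question}

\subsection{Organization of the manuscript}
Section \ref{S:prelim} states the facts about $\scl$ that we use, and shows that short factorizations give upper bounds. In Section \ref{S:diagrams} we define diagrams and the splitting operation. Theorem \ref{T:structure} is proved in Section \ref{S:structure}, Theorem \ref{T:spectrum} in Section \ref{S:spectrum}, and Theorems \ref{T:secondgap} and \ref{T:modular} in Section \ref{S:gaps}.

\section{Notation and preparatory results}\label{S:prelim}

We use the convention $1/\infty=0$, and for an integer $N\geq2$ we write
\[
\theta_N=\frac12-\frac1{2N}.
\]
The following three facts are taken from Calegari's book \cite{Cal09}. The last two are needed only to construct examples.

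\begin{lemma}[{\cite[Proposition 2.10]{Cal09}}]\label{L:surface}
Let $X$ be a space with fundamental group $G$, and let $\gamma$ be a loop representing $g\in G$. Suppose that $\Sigma$ is a compact connected oriented surface with nonempty boundary and $\chi(\Sigma)\leq0$, and that a map $\Sigma\to X$ sends the boundary components to loops freely homotopic to $\gamma^{k_1},\dotsc,\gamma^{k_r}$, with all $k_j\geq1$. Then
\[
\scl(g)\leq\frac{-\chi(\Sigma)}{2(k_1+\dotsb+k_r)}.
\]
\end{lemma}

\begin{lemma}[{\cite[Theorem 2.93]{Cal09}}]\label{L:product}
Let $a\in A$ and $b\in B$ be nontrivial elements of orders $p$ and $q$, possibly infinite. Then
\[
\scl_{A\ast B}(ab)=\scl_A(a)+\scl_B(b)+\frac12\Big(1-\frac1p-\frac1q\Big).
\]
\end{lemma}

\begin{lemma}[{\cite[Theorem 2.43]{Cal09}}]\label{L:rot}
Let $H$ be the group of increasing homeomorphisms of $\R$ which commute with $x\mapsto x+1$. Then $\scl_H(b)$ is half the absolute value of the translation number of $b$, for every $b\in H$.
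\end{lemma}

The group $H$ is torsion-free, and every real number is the translation number of a nontrivial element. Hence each $t\geq0$ is the stable commutator length of an element of $H$ of infinite order.

\subsection{Short factorizations}
We first prove the easier half of Theorem \ref{T:structure}, by a standard covering argument.

\begin{lemma}\label{L:upper}
The value of every short factorization of $g$ is at least $\scl(g)$.
\end{lemma}

\begin{proof}
Let $g^n=x_0\dotsm x_n$ be a short factorization with orders $q_0,\dotsc,q_n$. Let $P$ be a disc with $n+1$ holes, so that $\chi(P)=-n$. Its fundamental group is free on loops $y_0,\dotsc,y_n$ around the holes, which we choose so that the outer boundary represents $y_0\dotsm y_n$. Map $P$ to a space with fundamental group $G$ so that $y_i\mapsto x_i$.

Take the regular cover of $P$ corresponding to the surjection $\pi_1(P)\to\prod_i\Z/q_i$ which sends $y_i$ to a generator of the $i$th factor. Its degree is $D=q_0\dotsm q_n$. The boundary of the $i$th hole is covered by $D/q_i$ circles, each of degree $q_i$. Since $x_i^{q_i}=1$, the map extends over discs attached to these circles. We obtain a connected surface $\Sigma$ with
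\[
-\chi(\Sigma)=D\Big(n-\sum_{i=0}^n\frac1{q_i}\Big)\geq D\Big(n-\frac{n+1}2\Big)\geq0.
\]
Its boundary components represent positive powers of $g$, with exponents summing to $Dn$. Now apply Lemma \ref{L:surface}.
\end{proof}

Suppose that every letter of $g$ has order at least $N$. The value of a short factorization can be rewritten as
\begin{equation}\label{E:value}
\theta_N-\frac{\varepsilon}{2n},\qquad\text{where}\quad
\varepsilon=\frac1N-\sum_{i=0}^n\Big(\frac1N-\frac1{q_i}\Big).
\end{equation}
Each term of the sum is nonnegative, and so
\begin{equation}\label{E:eps}
\varepsilon\leq\frac1{q_i}\leq\frac1N\qquad\text{for all } i.
\end{equation}

\begin{lemma}\label{L:finite}
Suppose that every letter of $g$ has order at least $N$, and let $\delta>0$. Then only finitely many numbers less than $\theta_N-\delta$ are values of short factorizations of $g$.
\end{lemma}

\begin{proof}
For such a factorization, \eqref{E:value} and \eqref{E:eps} give $2nq_i<1/\delta$ for all $i$. This leaves finitely many possibilities for $(n,q_0,\dotsc,q_n)$.
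\end{proof}

\subsection{Reduction to two factors}

\begin{lemma}\label{L:two}
Let $g$ be a hyperbolic element of $G=\ast_\lambda G_\lambda$. There is a decomposition $G=A\ast B$ for which $g$ is hyperbolic, such that every letter of finite order of $g$ with respect to $A\ast B$ is conjugate to a letter of $g$ with respect to the original decomposition.
\end{lemma}

\begin{proof}
We may assume that $g$ is cyclically reduced. Let $A$ be the factor containing its first letter, and let $B$ be the free product of the other factors. The last letter of $g$ lies in $B$. Grouping together consecutive letters from $B$ therefore gives a cyclically reduced word in $A\ast B$ of length at least two.

Each new letter is a nonempty reduced word in the old letters. If it has finite order, then it equals $uxu^{-1}$ for some nontrivial $x$ in a factor $G_\lambda$. When $u$ is as short as possible this expression is reduced, so by uniqueness of normal forms $x$ is one of the old letters.
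\end{proof}

\section{Splitting diagrams}\label{S:diagrams}

Throughout this section $G=A\ast B$, and $g=w_1\dotsm w_L$ is a cyclically reduced word with $L\geq2$. Indices of letters are read modulo $L$, and permutations are composed from right to left.

\begin{definition}\label{D:diagram}
A \textbf{diagram} $\Delta$ for $g$ consists of a nonempty finite set $\Omega$, permutations $\sigma$ and $\alpha$ of $\Omega$ with $\alpha^2=1$, and a labelling $\ell:\Omega\to\Z/L$, such that for every $\omega\in\Omega$:
\begin{enumerate}
\item $\ell(\alpha\omega)\neq\ell(\omega)$;
\item $\ell(\sigma\omega)=\ell(\alpha\omega)+1$.
\end{enumerate}
\end{definition}

By (1), $\alpha$ has no fixed points. We regard $\Omega$ as the set of half-edges of a graph, whose \textbf{vertices} are the cycles of $\sigma$ and whose \textbf{edges} are the cycles of $\alpha$. We write $V$ and $E$ for the numbers of vertices and edges, and say that $\Delta$ is connected, or is a tree, when this graph is. A vertex is \textbf{constant} if $\ell$ is constant on it, and is a \textbf{leaf} if it has just one element.

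The \textbf{word} of a cycle $(\omega_1\dotsm\omega_d)$ of any permutation of $\Omega$ is the element $w_{\ell(\omega_1)}\dotsm w_{\ell(\omega_d)}$ of $G$, which is well defined up to conjugacy. The word of a leaf is a letter of $g$, so it is nontrivial.

By (2), the permutation $\beta=\sigma\alpha$ satisfies $\ell(\beta\omega)=\ell(\omega)+1$. Thus every cycle of $\beta$ has length $kL$ for some $k\geq1$, and its word is conjugate to $g^k$. In particular the \textbf{degree}
\[
\deg\Delta=\frac{|\Omega|}{L}=\frac{2E}{L}
\]
is a positive integer.

\begin{definition}\label{D:complexity}
The \textbf{weight} of a vertex is $1$ if its word is trivial, is $1/q$ if it is a leaf whose word has finite order $q$, and is $0$ otherwise. The \textbf{complexity} $c(\Delta)$ is $E$ minus the sum of the weights of the vertices.
\end{definition}

\begin{lemma}\label{L:exists}
If $n\geq1$ and $g^n$ is a product of $h$ commutators, then there is a diagram $\Delta$ for $g$ with $\deg\Delta=n$ and $c(\Delta)\leq2h-1$.
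\end{lemma}

\begin{proof}
Form a space $X$ by joining a $K(A,1)$ to a $K(B,1)$ with an edge, and use the midpoint $\ast$ of this edge as base point. Represent $w_i$ by a loop $\gamma_i$ which runs along half of the edge, around a loop in the appropriate factor space, and back. Let $S$ be the compact oriented surface of genus $h$ with one boundary component. There is a map $f:S\to X$ whose restriction to $\partial S$ is $(\gamma_1\dotsm\gamma_L)^n$. After a homotopy relative to the boundary, $f$ is transverse to $\ast$, so that $f^{-1}(\ast)$ is a finite disjoint union of circles and properly embedded arcs.

The endpoints of the arcs divide $\partial S$ into $nL$ oriented segments. Let $\Omega$ be the set of segments, and put $\ell(\omega)=i$ if $\omega$ corresponds to the factor $\gamma_i$. Let $\beta\omega$ be the segment following $\omega$. Define $\alpha\omega$ by requiring that the terminal points of $\omega$ and $\alpha\omega$ be the two ends of one arc, and put $\sigma=\beta\alpha$. Condition (2) of Definition \ref{D:diagram} is immediate. Each arc has a side mapping towards $A$ and a side mapping towards $B$. As $S$ is oriented, $\partial S$ crosses the arc in opposite directions at its two ends. So one of $w_{\ell(\omega)}$ and $w_{\ell(\alpha\omega)}$ lies in $A$ and the other in $B$, which gives condition (1).

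Cut $S$ along the $E$ arcs, leaving the circles alone, to obtain a surface $S'$ with $\chi(S)=\chi(S')-E$. On $\partial S'$, the segment $\omega$ is followed by a copy of an arc and then by $\sigma\omega$. The boundary circles of $S'$ therefore correspond to the vertices, and the image of each circle under $f$ represents the word of its vertex. Every component of $S'$ has nonempty boundary, so it is a disc or has nonpositive Euler characteristic. Distinct discs are bounded by distinct vertices, and these have trivial words. Hence $\chi(S')$ is at most the sum of the weights, and $c(\Delta)\leq E-\chi(S')=2h-1$.
\end{proof}

The next lemma is the counting inequality mentioned in the introduction; compare \cite{Che18, IK18}.

\begin{lemma}\label{L:count}
A diagram of degree $n$ with $M$ constant vertices satisfies $n\leq E-V+M$.
\end{lemma}

\begin{proof}
Let $d(\omega)\in\{0,\dotsc,L-1\}$ represent $\ell(\omega)-\ell(\sigma\omega)$. We sum these numbers in two ways.

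By condition (1), the difference $\ell(\omega)-\ell(\alpha\omega)$ is represented by some $r\in\{1,\dotsc,L-1\}$. By condition (2), $d(\omega)=r-1$ and $d(\alpha\omega)=L-r-1$. So each edge contributes $L-2$, and since $2E=nL$ we have
\[
\sum_{\omega\in\Omega}d(\omega)=E(L-2)=L(E-n).
\]
On the other hand, the sum of $d$ over a vertex is a nonnegative multiple of $L$, and it is zero only if the vertex is constant. Hence $L(V-M)\leq L(E-n)$.
\end{proof}

We say that a diagram is \textbf{split} if it is connected and all of its constant vertices are leaves. The following proposition is the key step.

\begin{proposition}\label{P:split}
For every diagram $\Delta$ for $g$, there is a split diagram $\Delta'$ for $g$ with
\[
\frac{c(\Delta')}{\deg\Delta'}\leq\frac{c(\Delta)}{\deg\Delta}.
\]
\end{proposition}

\begin{proof}
Let $\sigma'$ be the identity on each constant vertex, and let it agree with $\sigma$ elsewhere. Then $\ell(\sigma'\omega)=\ell(\sigma\omega)$ for all $\omega$. So replacing $\sigma$ by $\sigma'$ gives a diagram with the same degree and the same number of edges, in which all constant vertices are leaves.

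We check that the complexity has not increased. Nonconstant vertices and leaves are unchanged. A constant vertex with $d\geq2$ elements, all labelled $i$, has been replaced by $d$ leaves. If its word $w_i^d$ is nontrivial, then its weight was $0$ and there is nothing to check. If $w_i^d=1$, then its weight was $1$. In this case the order $q$ of $w_i$ divides $d$, so the new leaves have total weight $d/q\geq1$.

Each orbit of $\langle\sigma',\alpha\rangle$ on $\Omega$ is now a split diagram. Degree and complexity are additive over these orbits and the degrees are positive, so one of the orbits satisfies the required inequality.
\end{proof}

\begin{lemma}\label{L:tree}
If a diagram of degree $n$ is a tree, then $g^n$ is a product of conjugates of the words of its vertices, with exactly one term for each vertex.
\end{lemma}

\begin{proof}
Write $\alpha=\tau_1\dotsm\tau_E$ as a product of disjoint transpositions, one for each edge, and put $\pi_j=\sigma\tau_1\dotsm\tau_j$. Let $F_j$ be the forest consisting of all the vertices and the first $j$ edges. We claim that the cycles of $\pi_j$ correspond to the components of $F_j$, each cycle being the union of the vertices in its component, and that the word of each cycle is a product of conjugates of the words of these vertices, one term for each.

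This is clear for $j=0$. Suppose that it holds for $j-1$. The $j$th edge joins two different components of $F_{j-1}$, so there are distinct cycles $(a_1\dotsm a_r)$ and $(b_1\dotsm b_s)$ of $\pi_{j-1}$ with $\tau_j=(a_r\;b_s)$. In $\pi_j$ they are replaced by the single cycle $(a_1\dotsm a_r\,b_1\dotsm b_s)$, whose word is the product of their words. This proves the claim.

In particular $\pi_E=\beta$ is a single cycle. It has length $nL$, so its word is conjugate to $g^n$.
\end{proof}

\section{Elements of small stable commutator length}\label{S:structure}

We now show that a split diagram of small complexity is a tree which yields a short factorization.

\begin{proposition}\label{P:main}
Let $g\in A\ast B$ be as in Section \ref{S:diagrams}, and suppose that its letters all have order at least $N$, where $N\geq2$. Let $\Delta$ be a split diagram for $g$ of degree $n$, with $c(\Delta)/2n<\theta_N$. Then $g$ has a short factorization of value $c(\Delta)/2n$.
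\end{proposition}

\begin{proof}
Let $M$ be the number of leaves, and let $q_1,\dotsc,q_M$ be the orders of their words, so that $N\leq q_i\leq\infty$. Let $Z$ be the number of vertices which are not leaves and have nontrivial word. Exactly $V-M-Z$ vertices have trivial word, and so
\begin{equation}\label{E:c}
c(\Delta)=(E-V)+Z+\sum_{i=1}^M\Big(1-\frac1{q_i}\Big).
\end{equation}
Since $\Delta$ is split, its constant vertices are precisely its leaves. By Lemma \ref{L:count}, the integer $s=E-V+M-n$ is nonnegative. Substituting $n=E-V+M-s$ and using \eqref{E:c}, we find
\begin{equation}\label{E:identity}
c(\Delta)-\Big(1-\frac1N\Big)n=\frac{E-V}{N}+Z+\Big(1-\frac1N\Big)s+\sum_{i=1}^M\Big(\frac1N-\frac1{q_i}\Big).
\end{equation}

The left-hand side is negative by assumption. Every term on the right other than the first is nonnegative, and $E-V\geq-1$ because $\Delta$ is connected. Therefore $E-V=-1$, so $\Delta$ is a tree, and each remaining term is less than $\frac1N$. It follows that $Z=0$, that every $q_i$ is finite, and, as $1-\frac1N\geq\frac1N$, that $s=0$.

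Thus there are $M=n+1$ leaves, whose words are letters of finite order, and all the other vertices have trivial words. Lemma \ref{L:tree} gives a short factorization of $g$ with exponent $n$ and orders $q_1,\dotsc,q_{n+1}$. By \eqref{E:c} we have $c(\Delta)=n-\sum_i1/q_i$, so its value is $c(\Delta)/2n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:structure}]
Choose $G=A\ast B$ as in Lemma \ref{L:two}. The letters of $g$ for this decomposition still have order at least $N$, and a short factorization for this decomposition is also one for the original decomposition. After conjugating, we may assume that $g$ is cyclically reduced.

Let $\scl(g)<t<\theta_N$. By the definition of $\scl$, some positive power $g^k$ is a product of $h$ commutators with $h/k<t$. Lemma \ref{L:exists} and Proposition \ref{P:split} give a split diagram $\Delta$ with
\[
\frac{c(\Delta)}{2\deg\Delta}\leq\frac{2h-1}{2k}<t.
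\]
By Proposition \ref{P:main}, $g$ has a short factorization of value less than $t$. Since $t$ can be arbitrarily close to $\scl(g)$, Lemma \ref{L:upper} shows that $\scl(g)$ is the infimum of the values of the short factorizations of $g$. This infimum is less than $\theta_N$, so it is attained by Lemma \ref{L:finite}.
\end{proof}

\begin{remark}\label{R:threshold}
Let $a$ generate $\Z/N$, and let $b$ be a nontrivial element of the group $H$ of Lemma \ref{L:rot} with $\scl_H(b)=t$. The letters of $ab\in\Z/N\ast H$ have orders $N$ and $\infty$, and Lemma \ref{L:product} gives $\scl(ab)=\theta_N+t$. So every real number at least $\theta_N$ occurs for an element whose letters have order at least $N$. The values of short factorizations are rational, so the threshold in Theorem \ref{T:structure} is best possible.
\end{remark}

\section{The spectrum}\label{S:spectrum}

In this section we take $N=2$, so that $\theta_N=\frac14$ and there is no restriction on the letters. In this case the number $\varepsilon$ in \eqref{E:value} is the reciprocal of an integer whenever it is positive.

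\begin{proposition}\label{P:table}
Let $g$ be a hyperbolic element of a free product with $\scl(g)<\frac14$. Then there is a short factorization $g^n=x_0\dotsm x_n$ such that
\[
\scl(g)=\frac14-\frac1{2kn},
\]
where the integer $k$ and the list of those orders $q_i$ which exceed $2$ form a column of the following table.
\[
\begin{array}{c|ccccc}
\text{orders exceeding }2&\text{none}&(q)&(3,3)&(3,4)&(3,5)\\ \hline
k&2&q&6&12&30
\end{array}
\]
\end{proposition}

\begin{proof}
By Theorem \ref{T:structure} and \eqref{E:value}, there is a short factorization with $\scl(g)=\frac14-\frac{\varepsilon}{2n}$, where
\[
\varepsilon=\frac12-\sum_{i=0}^n\Big(\frac12-\frac1{q_i}\Big)>0.
\]
An order equal to $2$ contributes nothing to the sum, and any other order contributes at least $\frac16$. So at most two of the orders exceed $2$. If none does then $\varepsilon=\frac12$, and if a single order $q$ does then $\varepsilon=\frac1q$. If there are two such orders $q\leq r$, then $\varepsilon=\frac1q+\frac1r-\frac12$. This is positive only for $q=3$ and $r=3,4,5$, when it equals $\frac16,\frac1{12},\frac1{30}$ respectively.
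\end{proof}

\begin{proof}[Proof of Theorem \ref{T:spectrum}]
By Proposition \ref{P:table}, every value less than $\frac14$ has the form $\frac14-\frac1{2m}$ with $m=kn\geq2$. Conversely, by Lemma \ref{L:product} this number is the stable commutator length of the product of the two standard generators of $\Z/2\ast\Z/m$. Every real number at least $\frac14$ occurs by Remark \ref{R:threshold}.
\end{proof}

We also obtain the form of the elements at the bottom of the spectrum. Case (2) below is due to Strietelmeier \cite{Str26}.

\begin{corollary}\label{C:bottom}
Let $g$ be a hyperbolic element of a free product with $\scl(g)<\frac16$. Then one of the following holds:
\begin{enumerate}
\item $\scl(g)=0$, and $g$ is a product of two involutions;
\item $\scl(g)=\frac1{12}$, and $g$ is a product of two elements of orders $2$ and $3$;
\item $\scl(g)=\frac18$, and either $g$ is a product of two elements of orders $2$ and $4$, or $g^2$ is a product of three involutions;
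\item $\scl(g)=\frac3{20}$, and $g$ is a product of two elements of orders $2$ and $5$.
\end{enumerate}
\end{corollary}

\begin{proof}
In Proposition \ref{P:table} we have $kn\leq5$ and $k\geq2$. So $(n,k)$ is one of $(1,2)$, $(1,3)$, $(1,4)$, $(2,2)$ and $(1,5)$.
\end{proof}

\begin{example}
Exponents $n>1$ are needed in Theorem \ref{T:structure}. Let $a,b,c$ be the involutions of the Klein four-group $K$, let $t$ generate $\Z/2$, and consider $g=atbtct\in K\ast\Z/2$. Since $acb=1$, we have
\[
g^2=a(tbt)\,c(tat)\,b(tct)=\big(a(tbt)a^{-1}\big)\big((ac)(tat)(ac)^{-1}\big)(tct).
\]
This is a short factorization of value $\frac18$. The letters $a,b,c$ occur in opposite cyclic orders in $g$ and in $g^{-1}$. So $g$ is not conjugate to its inverse, and hence is not a product of two involutions. Every nontrivial torsion element of $K\ast\Z/2$ is an involution. It follows that $g$ has no short factorization with $n=1$, and that $\scl(g)=\frac18$ by Lemma \ref{L:upper} and Corollary \ref{C:bottom}.
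\end{example}

\begin{remark}
There is no secondary gap for amalgams in general. With $H$ as in Lemma \ref{L:rot}, the group $(\Z/2\ast\Z/3)\times H$ is an amalgam of $\Z/2\times H$ and $\Z/3\times H$ along $H$. Commutator length in a direct product is the maximum of the commutator lengths of the coordinates. So if $g$ is the product of the standard generators of $\Z/2\ast\Z/3$ and $b\in H$, then $\scl((g,b))=\max\{\frac1{12},\scl_H(b)\}$, which can be any real number at least $\frac1{12}$.
\end{remark}

\section{Two sharp second gaps}\label{S:gaps}

\subsection{Letters of large order}

\begin{proof}[Proof of Theorem \ref{T:secondgap}]
The inequality in the statement is $\scl(g)\geq\theta_N-\frac1{2(N+1)}$. Suppose that it fails. By Theorem \ref{T:structure} and \eqref{E:value}, there is a short factorization $g^n=x_0\dotsm x_n$ with
\[
\scl(g)=\theta_N-\frac{\varepsilon}{2n}\qquad\text{and}\qquad\frac{\varepsilon}{n}>\frac1{N+1}.
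\]
By \eqref{E:eps} we have $nq_i<N+1$ for every $i$. Since $q_i\geq N$, this forces $n=1$ and $q_0=q_1=N$. Thus $g$ is a product of two elements of order $N$, and $\scl(g)=\frac12-\frac1N$.

By Lemma \ref{L:product}, the product of the standard generators of $\Z/N\ast\Z/(N+1)$ gives equality in the stated inequality.
\end{proof}

\subsection{The modular group}

\begin{proof}[Proof of Theorem \ref{T:modular}]
Write $\mathrm{PSL}(2,\Z)=\langle a\mid a^2\rangle\ast\langle b\mid b^3\rangle$. By Lemma \ref{L:product} we have $\scl(ab)=\frac1{12}$, and so $\scl((ab)^2)=\frac16$.

Suppose that $0<\scl(g)<\frac16$ and $\scl(g)\neq\frac1{12}$. Then $g$ has infinite order, so it is not conjugate into a factor and Corollary \ref{C:bottom} applies. The group has no elements of order $4$ or $5$, so $g^2$ must be a product of three involutions. Consider the homomorphism to $\Z/2$ which sends $a$ to $1$ and $b$ to $0$. Every involution is conjugate to $a$, so a product of three involutions maps to $1$. But $g^2$ maps to $0$, a contradiction.
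\end{proof}

\end{document}
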